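\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Sharp conditions for curvature pinching]{Sharp conditions for curvature pinching along inverse curvature flows in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strictly convex hypersurfaces of a space form that expand with speed $F^{-\alpha}$, where $F$ is inverse concave. Wei bounded the ratio of the principal curvatures when the dual function $F_*$ vanishes on the boundary of the positive cone and $\alpha\in(0,1]$, with $\alpha=1$ in the sphere. Assuming only that $F_*$ is $C^3$ at the boundary points where it is positive, we show that this estimate holds for all initial data if and only if the boundary restriction of $F_*$ is zero or inverse concave. For every other power, the estimate fails unless $F$ itself vanishes on the boundary. In Euclidean and hyperbolic space we prove it for all $\alpha>1$ when $F$ vanishes there at a H\"older rate and $\log F$ is convex in the logarithms of the curvatures. We also remove the small oscillation hypothesis from Scheuer's umbilicity theorem in hyperbolic space.
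\end{abstract}
\maketitle

\section{Introduction}

Let $N$ be one of $\R^{n+1}$, $\mathbb H^{n+1}$, $\mathbb S^{n+1}$, where $n\ge2$, and let $K\in\{0,-1,1\}$ be its curvature. A smooth, closed, strictly convex hypersurface $M_0=X_0(M)\subset N$ expands by the inverse curvature flow if
\begin{equation}\label{flow}
\partial_tX=F(\cW)^{-\alpha}\nu,\qquad X(\cdot,0)=X_0 .
\end{equation}
Here $\alpha>0$, $\nu$ is the outer normal, and $\cW$ is the Weingarten map of $M_t=X(M,t)$, with eigenvalues $\kappa_1\le\dots\le\kappa_n$. We write $[0,T)$ for the maximal interval on which the solution is smooth and strictly convex. The flow has the \emph{pinching property} if for every $M_0$ there is a constant $C$ such that
\begin{equation}\label{pinch}
\kappa_n\le C\kappa_1\qquad\text{on }M\times[0,T).
\end{equation}
Our aim is to decide which speeds have this property.

\begin{assump}\label{ass}
Let $\Gamma_+$ be the positive cone of $\R^n$, and let $F(\cW)=f(\kappa)$, where
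\begin{itemize}
\item[(i)] $f$ is smooth, symmetric and positive on $\Gamma_+$;
\item[(ii)] $\dot f^i=\partial f/\partial\kappa_i>0$ for each $i$;
\item[(iii)] $f$ is homogeneous of degree one, and $f(1,\dots,1)=n$;
\item[(iv)] $f$ is inverse concave: $f_*(x)=f(x_1^{-1},\dots,x_n^{-1})^{-1}$ is concave.
\end{itemize}
\end{assump}

Both $f$ and $f_*$ extend continuously to $\overline\Gamma_+$ \cite[Lemma 1]{AMZ}. By monotonicity and homogeneity, each is either identically zero on $\partial\Gamma_+$ or positive on the open facets.

We first recall what is known. Urbas \cite{Urb} proved convergence to a round sphere in $\R^{n+1}$ for inverse concave $f$ when $f_*$ vanishes on $\partial\Gamma_+$, when $f$ is also concave, and when $n=2$. Gerhardt \cite{Ger15} treated $\alpha=1$ in the sphere for concave, inverse concave $f$. Wei \cite{Wei} proved \eqref{pinch} in all three space forms when $f_*$ vanishes on $\partial\Gamma_+$ and
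\begin{equation}\label{range}
\alpha\in(0,1]\ \text{ if }K\le0,\qquad \alpha=1\ \text{ if }K=1 .
\end{equation}
For $n=2$, Li, Wang and Wei \cite{LWW} obtained \eqref{pinch} in this range without any concavity. For $\alpha>1$, Gerhardt \cite{Ger14} ($K=0$) and Scheuer \cite{Sch1} ($K=-1$) obtained curvature bounds when $f$ is concave and vanishes on $\partial\Gamma_+$. Kr\"oner and Scheuer \cite{KS} allowed non-concave $f$, but only for strongly pinched $M_0$. They also showed that convexity can be lost in $\R^3$ when $F=H$ and $\alpha>1$.

Consider the following two conditions.
\begin{itemize}
\item[(BC)] The function $f_*(0,\cdot)$ of $n-1$ variables is identically zero or inverse concave.
\item[(BR)] $f_*$ is $C^3$ up to the boundary near each point of $\partial\Gamma_+$ at which it is positive.
\end{itemize}
Both hold trivially under Wei's hypothesis. Our main result is that (BC) is the exact replacement for that hypothesis.

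\begin{thm}\label{thm1}
Let $F$ satisfy Assumption \ref{ass} and \textup{(BR)}, and let $\alpha$ satisfy \eqref{range}. Then the flow \eqref{flow} has the pinching property if and only if \textup{(BC)} holds. In that case the constant in \eqref{pinch} depends only on $f$ and on $\max_{M_0}\kappa_n/\kappa_1$.
\end{thm}

Condition (BC) is automatic for $n=2$. For $n\ge3$ it can fail, and it can hold for speeds outside all the classes above (Example \ref{exam}). The necessity of (BC) does not require (BR), and it is one of two obstructions.

\begin{thm}\label{thm2}
Let $F$ satisfy Assumption \ref{ass}, and let $\alpha>0$ and $K\in\{0,\pm1\}$. Suppose that either
\begin{itemize}
\item[(i)] \textup{(BC)} fails, or
\item[(ii)] $\alpha$ is outside the range \eqref{range} and $f$ is not identically zero on $\partial\Gamma_+$.
\end{itemize}
Then there is an $M_0$ for which $T<\infty$, the hypersurfaces $M_t$ stay in a compact set, and $\kappa_n/\kappa_1$ is unbounded.
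\end{thm}

If $f$ does vanish on $\partial\Gamma_+$, one can go beyond \eqref{range} with no concavity of $f$ and no initial pinching. Call $f$ \emph{geometrically convex} if $\log f(e^{y_1},\dots,e^{y_n})$ is convex in $y$. Such a function is inverse concave and its dual vanishes on $\partial\Gamma_+$ (Lemma \ref{lem:gc}).

\begin{thm}\label{thm3}
Let $K\le0$ and $\alpha>1$, and let $F$ satisfy Assumption \ref{ass}. The flow \eqref{flow} has the pinching property if, for some $\delta>0$, either
\begin{itemize}
\item[(a)] $f$ is geometrically convex and $f(\eps,1,\dots,1)=O(\eps^\delta)$ as $\eps\to0$; or
\item[(b)] $K=0$, $f_*$ vanishes on $\partial\Gamma_+$, $\delta\alpha^2\ge4(\alpha-1)$, and
\begin{equation}\label{delta}
\kappa_1\dot f^1\ge\delta f\qquad\text{whenever }0<\kappa_1\le\dots\le\kappa_n .
\end{equation}
\end{itemize}
\end{thm}

Let $E_k$ be the normalized elementary symmetric polynomials. The three theorems determine the whole range of powers for the standard examples.

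\begin{cor}\label{cor1}
Let $f=f_1^{\sigma}(nE_n^{1/n})^{1-\sigma}$ with $0\le\sigma\le1$. Here $f_1$ is a weighted geometric mean of convex functions, power means of positive order, and functions $nE_k^{1/k}$ with $k<n$, all satisfying \textup{(i)--(iii)}. If $K\le0$, the pinching property holds if and only if $\alpha\le1$ or $\sigma<1$. If $K=1$ and $\sigma=1$, it holds if and only if $\alpha=1$.
\end{cor}

The closest precedent for Theorems \ref{thm1} and \ref{thm2} is the work of Andrews, McCoy and Zheng \cite{AMZ} on \emph{contracting} flows in $\R^{n+1}$. Condition (BC) is their condition (ix), and (BR) is a weaker form of their condition (xi). They show that (ix) is essentially necessary and sufficient for the curvature to stay bounded under contraction with homogeneity one. Our degenerate initial data in \S\ref{sec:fail} are modelled on theirs. The same structure condition underlies constant rank theorems such as \cite{BG}.

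The main new ingredient is a family of invariant curvature cones. Put $B=\cW^{-1}/F_*(\cW^{-1})$. Wei bounded the largest eigenvalue of $B$. We show that $\Theta=\tr B^5+\tr B^2$ is a subsolution with a strictly good gradient term. Under (BC), the logarithm of the smallest eigenvalue of $B$ is a supersolution near $\partial\Gamma_+$, up to an error which a large multiple of $\Theta$ absorbs. No estimate for derivatives of the curvature is needed.

Pinching gives convergence, for every power.

\begin{cor}\label{cor2}
Let $K\le0$ and $\alpha>0$. Let $F$ satisfy Assumption \ref{ass}, and let $M_t$ be a solution satisfying \eqref{pinch}.
\begin{itemize}
\item[(i)] If $K=0$, then $M_t$ expands to infinity as $t\to T$ and, after rescaling, converges smoothly to the unit sphere.
\item[(ii)] If $K=-1$, then $T=\infty$ and $|\kappa_i-1|\le Ce^{-ct}$ for some $c>0$.
\end{itemize}
Conclusion \textup{(ii)} also holds for every $M_0$ if $f$ satisfies \textup{(i)--(iii)} of Assumption \ref{ass}, is concave, and vanishes on $\partial\Gamma_+$.
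\end{cor}

For $\alpha>1$ the last statement was proved in \cite{Sch1} for $M_0$ of small oscillation. In \cite{Sch2} it was proved when $\kappa_i\dot f^i\ge\eps_0f$ for all $i$ and $\alpha\le1/(1-\eps_0)$.

\begin{rem}
The classification is not complete. We do not know whether (BR) can be dropped from Theorem \ref{thm1}. When $f$ vanishes on $\partial\Gamma_+$ and (BC) holds, we do not settle $\alpha>1$, $K\le0$ for general non-concave $f$, nor $\alpha\ne1$ in the sphere. By polar duality the latter case is related to the round point problem for contracting flows of homogeneity $\alpha$; see \cite{BCD,LWZZ}.
\end{rem}

\section{Preliminaries}

Let $G(A)=g(x)$ be a symmetric function of the eigenvalues $x$ of a symmetric matrix $A$. At a diagonal matrix,
\begin{equation}\label{hess}
\ddot G(\eta,\eta)=\sum_{k,l}\ddot g^{kl}\eta_{kk}\eta_{ll}+2\sum_{k<l}\frac{\dot g^k-\dot g^l}{x_k-x_l}\eta_{kl}^2;
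\end{equation}
see \cite{And}. The quotient in \eqref{hess} is the mean of $\ddot g^{kk}-\ddot g^{kl}$ along the segment from $x$ to the point obtained by exchanging $x_k$ and $x_l$. In particular it is nonpositive if $g$ is concave.

\subsection{Inverse concave functions}
Let $g$ be positive, increasing, symmetric and homogeneous of degree one. It is inverse concave if and only if $(\ddot g^{kl}+2\dot g^k\delta_{kl}/x_k)\ge0$, and then
\begin{equation}\label{ic}
\ddot G(\eta,\eta)+2\sum_{k,l}\frac{\dot g^k}{x_l}\eta_{kl}^2\ge\frac2g\Big(\sum_k\dot g^k\eta_{kk}\Big)^2 ;
\end{equation}
see \cite{And} and \cite[\S2.1]{Wei}.

For $0<\lambda_1\le\dots\le\lambda_n$ we write $P=f_*(\lambda)$ and $p_k=\dot f_*^k(\lambda)$. Concavity and homogeneity give $\sum p_kx_k\ge f_*(x)$ for all $x\in\Gamma_+$. Also $f_*(1,\dots,1)=1/n$. Hence
\begin{equation}\label{basic}
p_1\ge\dots\ge p_n>0,\qquad \sum_k p_k\lambda_k=P,\qquad p_1\ge n^{-2},\qquad\lambda_n\ge nP .
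\end{equation}
With $\lambda_i=1/\kappa_{n+1-i}$, condition \eqref{delta} reads $p_n\lambda_n\ge\delta P$.

\begin{lem}\label{lem:gc}
Let $f$ satisfy \textup{(i)--(iii)} and be geometrically convex. Then
\begin{equation}\label{gc}
\sum_{k,l}\ddot f_*^{kl}y_ky_l\le\frac1P\Big(\sum_kp_ky_k\Big)^2-\sum_k\frac{p_k}{\lambda_k}y_k^2\le0,
\end{equation}
and $f_*$ vanishes on $\partial\Gamma_+$. If $f(\eps,1,\dots,1)=O(\eps^\delta)$, then \eqref{delta} holds.
\end{lem}
\begin{proof}
The first inequality says that $\log f_*$ is concave in $\log\lambda$, and the second is Cauchy--Schwarz. Averaging $\log\lambda$ over permutations gives $f_*\le n^{-1}(\lambda_1\cdots\lambda_n)^{1/n}$. Finally, $f(\kappa)\le\kappa_nf(\kappa_1/\kappa_n,1,\dots,1)\le C\kappa_1^\delta\kappa_n^{1-\delta}$. So the convex function $\log\kappa_1\mapsto\log f$ has slope at least $\delta$ at $-\infty$, and hence everywhere.
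\end{proof}

Up to normalization, the duals of these functions belong to Gerhardt's class $(K)$ \cite{Ger06}.

\subsection{Evolution equations}
We use the Gauss map, as in \cite{Urb,Ger15}. For $K\neq0$, regard $N$ as lying in the quadric $\langle X,X\rangle=K$ of $\R^{n+2}$ or $\R^{1,n+1}$. Give $M$ the metric $\langle d\nu,d\nu\rangle$, with connection $\nabla$. Put $A=\cW^{-1}$, so that $dX=d\nu\circ A$. We compute in an orthonormal eigenframe of $A$, with eigenvalues $\lambda_1\le\dots\le\lambda_n$. Then $\nabla_i\nabla_j\nu=-\delta_{ij}\nu-KA_{ij}X$, the tensor $\nabla A$ is totally symmetric, and the Gauss equation gives
\[
\nabla_i\nabla_iA_{kk}-\nabla_k\nabla_kA_{ii}=(1+K\lambda_i\lambda_k)(\lambda_k-\lambda_i).
\]

The speed is $\Psi=P^\alpha$ with $P=F_*(A)$. After a tangential reparametrization, $\partial_tX=\Psi\nu+d\nu(\nabla\Psi)$ and $\partial_t\nu=-K\Psi X$. Differentiating $dX=d\nu\circ A$ in time gives $\partial_tA=\nabla^2\Psi+\Psi(I+KA^2)$. Set
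\[
\Psi'=\alpha P^{\alpha-1},\quad \cL=\partial_t-\Psi'\dot F_*^{kl}\nabla_k\nabla_l,\quad S_0=\Psi'\sum_k p_k,\quad S_2=\Psi'\sum_k p_k\lambda_k^2 .
\]
The identities above yield
\begin{align}
\cL\Psi&=\Psi(S_0+KS_2),\label{evPsi}\\
(\cL A)_{ii}&=\Psi'\Big(\ddot F_*(\nabla_iA,\nabla_iA)+(\alpha-1)\frac{(\nabla_iP)^2}{P}\Big)\label{evA}\\
&\qquad+(1+\alpha)\Psi-(S_0-KS_2)\lambda_i+K(1-\alpha)\Psi\lambda_i^2 .\notag
\end{align}

Let $\rho$ be the distance from a fixed origin. Let $V=\rho^2/2$, $\cosh\rho-1$, $1-\cos\rho$ for $K=0,-1,1$ respectively, and let $\chi$ be the derivative of $V$ in the direction $\nu$. Then $\nabla V=A\nabla\chi$ and $\nabla^2\chi=(1-KV)A-\chi I$. Also $\partial_t\chi=(1-KV)\Psi$ and $\partial_tV=\Psi\chi+\langle\nabla\chi,\nabla\Psi\rangle$. Therefore
\begin{equation}\label{evV}
\cL\chi=S_0\chi+(1-\alpha)(1-KV)\Psi,\qquad \cL V=(1+\alpha)\Psi\chi-(1-KV)S_2 .
\end{equation}

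Multiple eigenvalues are handled by \cite[Lemma 5]{BCD}, whose proof applies to any self-adjoint endomorphism field.

\begin{lem}\label{lem:bcd}
Let $B$ be a smooth self-adjoint endomorphism field with eigenvalues $\beta_1\le\dots\le\beta_n$. Let $\varphi$ be smooth, with $\varphi\le\beta_1$ for $t\le t_0$ and equality at $(x_0,t_0)$. If $\beta_1$ has multiplicity $m$ there, then at that point $\nabla_kB_{ij}=\delta_{ij}\nabla_k\varphi$ for $i,j\le m$, and
\[
\partial_t\varphi\ge(\partial_tB)_{11},\qquad
\nabla_k\nabla_k\varphi\le\nabla_k\nabla_kB_{11}-2\sum_{l>m}\frac{(\nabla_kB_{1l})^2}{\beta_l-\beta_1}.
\]
\end{lem}

\subsection{The projective chart and regularity}
Write $X=(1,Y)/\sqrt{1+K|Y|^2}$ if $K\ne0$, and $X=Y$ if $K=0$. This chart covers $N$ if $K\le0$, and an open hemisphere if $K=1$. Let $\mathbf n$ be the Euclidean normal of $Y$, and let $s=\langle Y,\mathbf n\rangle$. With $J=\sqrt{(1+K|Y|^2)(1+Ks^2)}$, the fundamental forms and the speed satisfy (see \cite{AW} and \cite[\S4]{Wei})
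\begin{equation}\label{chart}
h^X=\frac{h^Y}{J},\qquad g^X=\frac{g^Y}{1+K|Y|^2}-\frac{K\langle Y,dY\rangle^2}{(1+K|Y|^2)^2},\qquad\langle\partial_tY,\mathbf n\rangle=J\Psi .
\end{equation}

The next lemma is a standard argument; compare \cite{CS}.

\begin{lem}\label{lem:reg}
Let $f$ satisfy \textup{(i)--(iii)} and be concave or inverse concave, and let $\alpha>0$. If $C^{-1}\le\kappa_i\le C$ on $M\times[t_0-\tau,t_0]$, then each derivative of $\cW$ at time $t_0$ is bounded in terms of $f,\alpha,C,\tau$. In particular, such curvature bounds cannot hold on $[0,T)$ if $T<\infty$.
\end{lem}
\begin{proof}
Centre the chart at a point of $M_{t_0}$. On a parabolic cylinder of definite size, the solution is described by a graph function, and also by its Legendre transform. By \eqref{chart} these solve, respectively,
\[
\partial_tw=-a\,F(b\,D^2w\,b)^{-\alpha},\qquad\partial_tw=a\,F_*(b\,D^2w\,b)^{\alpha},
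\]
where the number $a>0$ and the matrix $b>0$ depend smoothly on $(y,w,Dw)$. Use the equation in which $F$ or $F_*$ is concave. It is uniformly parabolic, so $\partial_tw$ is H\"older continuous by the Krylov--Safonov estimate \cite{Lie}. At each fixed time, $w$ then solves a concave, uniformly elliptic equation with H\"older coefficients and right-hand side. Caffarelli's theorem \cite[Chapter 8]{CC} gives an interior $C^{2,\gamma}$ bound in space. Interpolation with the bound on $\partial_tw$ gives H\"older continuity of $D^2w$ in time. Schauder estimates give the higher bounds. If the curvature bounds held up to $T<\infty$, then $M_t$ would have a smooth strictly convex limit and the flow would continue.
\end{proof}

\section{Pinching estimate}\label{sec:pinch}

In this section we assume \eqref{range} and prove that (BC) and (BR) imply \eqref{pinch}. Put
\[
B=A/P,\qquad\beta_i=\lambda_i/P,\qquad u_k=\nabla_k\log P,\qquad \xi_{kij}=\nabla_kA_{ij}/P .
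\]
The tensor $\xi$ is totally symmetric, and
\[
\nabla_kB_{ij}=\xi_{kij}-u_kB_{ij},\qquad u_k=\sum_ip_i\xi_{kii},\qquad\sum_k p_k\beta_k=1 .
\]
We write $\xi_k$ for the matrix $(\xi_{kij})$, and evaluate $\ddot F_*$ at $B$. Let $\cL'=\cL-2\Psi'\dot F_*^{kl}u_k\nabla_l$. From \eqref{evPsi} and \eqref{evA},
\begin{equation}\label{evB}
(\cL'B)_{ii}=\Psi'\Big(\ddot F_*(\xi_i,\xi_i)-(1-\alpha)\Big(u_i^2-\beta_i\sum_kp_ku_k^2\Big)\Big)+Q_i,
\end{equation}
where
\begin{equation}\label{Q}
Q_i=\sum_kc_{ik}\,p_k(\beta_k-\beta_i),\qquad c_{ik}=(1+\alpha)\frac\Psi P-K(1-\alpha)\Psi P\beta_i\beta_k .
\end{equation}
By \eqref{range} we have $c_{ik}=c_{ki}>0$.

\begin{lem}\label{lem:Theta}
The function $\Theta=\tr B^5+\tr B^2$ satisfies $\cL'\Theta\le-2n^{-2}\Psi'|\nabla_1B|^2$.
\end{lem}
\begin{proof}
For $q\in\{2,5\}$ let $\Theta_q=\tr B^q$, $\vartheta_i=q\beta_i^{q-1}$ and $D^{(q)}_{ik}=p_i\vartheta_k-p_k\vartheta_i$. Then $D^{(q)}_{ik}$ is antisymmetric, is nonnegative for $i<k$, and vanishes if $\beta_i=\beta_k$. Hence
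\[
\sum_i\vartheta_iQ_i=-\sum_{i<k}c_{ik}(\beta_k-\beta_i)D^{(q)}_{ik}\le0 .
\]
The terms containing $u$ in $\sum_i\vartheta_i(\cL'B)_{ii}/\Psi'$ add up to $(1-\alpha)\sum_{i,k}\beta_kD^{(q)}_{ik}u_i^2$. Since $0\le1-\alpha\le1$,
\begin{equation}\label{Thq}
\frac{\cL'\Theta_q}{\Psi'}\le\sum_k\vartheta_k\ddot F_*(\xi_k,\xi_k)-\sum_kp_k\ddot\Theta_q(\nabla_kB,\nabla_kB)+\sum_{i<k}\beta_kD^{(q)}_{ik}u_i^2 .
\end{equation}

Take $q=5$ and expand the first two sums by \eqref{hess}. The diagonal part of each $\ddot F_*$, and every other individual term, contributes a nonpositive amount. For $i<k$ with $\beta_i<\beta_k$, put $x=\nabla_iB_{kk}$, so that $\xi_{kik}=x+\beta_ku_i$. We keep only the $(i,k)$ entries with derivative index $k$, and the $(k,k)$ entry of the second sum with derivative index $i$. Since $p_i\vartheta_k\ge D^{(5)}_{ik}$, they contribute
\begin{align*}
-\frac{2D^{(5)}_{ik}}{\beta_k-\beta_i}(x+\beta_ku_i)^2-\frac{4p_i\vartheta_k}{\beta_k}x^2
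&\le-\frac{D^{(5)}_{ik}}{\beta_k}\big(2(x+\beta_ku_i)^2+4x^2\big)\\
&\le-\tfrac43\beta_kD^{(5)}_{ik}u_i^2 .
\end{align*}
Thus $\cL'\Theta_5\le-\frac13\Psi'\sum_i\beta_nD^{(5)}_{in}u_i^2$.

For $q=2$, the first two sums in \eqref{Thq} are at most $-2p_1|\nabla_1B|^2$. Moreover $D^{(2)}_{ik}\le D^{(2)}_{in}$ and $D^{(5)}_{in}\ge\frac52\beta_n^3D^{(2)}_{in}$. As $\beta_n\ge n\ge2$,
\[
\sum_{k>i}\beta_kD^{(2)}_{ik}\le n\beta_nD^{(2)}_{in}\le\tfrac1{10}\beta_nD^{(5)}_{in}.
\]
Adding the two estimates and using $p_1\ge n^{-2}$ proves the lemma.
\end{proof}

So $\max\Theta$ is nonincreasing. In particular $\beta_n\le C_0$, where $C_0$ depends only on $f$ and the initial pinching ratio. The next lemma transfers (BC) from the boundary to nearby points. Its point is that the error is $O(\beta_1)$, even when several eigenvalues are small.

\begin{lem}\label{lem:alg}
Assume \textup{(BC)} and \textup{(BR)}. There are $\eps_0,C>0$, depending only on $f$ and $C_0$, with the following property. Let $\beta\in\Gamma_+$ be ordered, with $f_*(\beta)=1$, $\beta_n\le C_0$ and $\beta_1\le\eps_0$, and let $m$ be the multiplicity of $\beta_1$. Then $p_1+|\ddot F_*|\le C$ at $\beta$. Moreover, every symmetric matrix $\eta$ with $\eta_{kl}=0$ for $\min(k,l)\le m$ satisfies
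\begin{equation}\label{alg}
\ddot F_*(\eta,\eta)+2\sum_{k,l>m}\frac{p_k\eta_{kl}^2}{\beta_l-\beta_1}\ge\frac32\Big(\sum_kp_k\eta_{kk}\Big)^2-C\beta_1|\eta|^2 .
\end{equation}
\end{lem}
\begin{proof}
The set $\Sigma=\{x\in[0,C_0]^n:f_*(x)\ge\frac12\}$ is compact, convex and symmetric. By (BR), $f_*$ is $C^3$ on $\Sigma$. So its first derivatives, and all the coefficients in \eqref{hess}, are bounded and Lipschitz on $\Sigma$. By uniform continuity of $f_*$, the boundary point $\beta^0=\beta-\beta_1(1,\dots,1)$ lies in $\Sigma$ if $\eps_0$ is small. (If $f_*$ vanishes on $\partial\Gamma_+$, this shows that no such $\beta$ exists.)

Let $g$ be the restriction of $f_*$ to an open face of $\overline\Gamma_+$ in $\partial\Gamma_+$ that meets $\Sigma$. It is positive and concave. It is also inverse concave, because $g_*$ is obtained from the dual of $f_*(0,\cdot)$ by sending some variables to infinity.

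We claim that every $\dot g^k$ is positive. Suppose $\dot g^k(x)=0$. Since $g_*$ is concave and nondecreasing, $\dot g^k$ remains zero when $x_k$ is decreased. Once $x_k$ is the smallest entry, $\dot g^k$ is the largest partial derivative. All of them then vanish, which contradicts Euler's identity. The derivatives of $f_*$ in the vanishing variables are at least as large as the $\dot g^k$. Hence $\dot f_*^k\ge c>0$ on $\Sigma$ for all $k$.

Let a superscript $0$ denote evaluation at $\beta^0$. We have shown that $p_k\ge(1-C\beta_1)p_k^0$. Since $\beta_l-\beta_1=\beta_l^0$, the left side of \eqref{alg} is at least
\[
(1-C\beta_1)\Big(\ddot F_*^0(\eta,\eta)+2\sum_{k,l>m}\frac{p^0_k\eta_{kl}^2}{\beta^0_l}\Big)-C'\beta_1|\eta|^2 .
\]
Apply \eqref{ic} on the face containing $\beta^0$, where $f_*(\beta^0)\le1$. The bracket is at least $2(\sum p_k^0\eta_{kk})^2$. As $|p_k-p_k^0|\le C\beta_1$, we obtain \eqref{alg} after decreasing $\eps_0$.
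\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Necessity is Theorem \ref{thm2}(i), proved in \S\ref{sec:fail}. Assume (BC), and set
\[
Z=\log\beta_1-L\Theta ,
\]
where $L$ will be chosen large. Suppose that the minimum $Z_0$ of $Z$ over $M\times[0,t_1]$ is attained at a point with $t>0$ and $\beta_1\le\eps_0$. We may take $\eps_0<n$, so the point is not umbilic and $Q_1>0$. The function $\varphi=\exp(Z_0+L\Theta)$ touches $\beta_1$ from below there. Below, the constants $C$ do not depend on $L$.

Let $\eta=\xi_1$, and let $m$ be the multiplicity of $\beta_1$. For $l\ne1$ we have $\nabla_kB_{1l}=\eta_{kl}$. By Lemma \ref{lem:bcd}, rows $2,\dots,m$ of $\eta$ vanish, and by \eqref{evB},
\[
\frac{\cL'\varphi}{\Psi'}>\ddot F_*(\eta,\eta)-u_1^2+2\sum_k\sum_{l>m}\frac{p_k\eta_{kl}^2}{\beta_l-\beta_1}.
\]
Let $\eta'$ be the block $k,l>m$ of $\eta$. By \eqref{hess} and Lemma \ref{lem:alg},
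\[
\ddot F_*(\eta,\eta)\ge\ddot F_*(\eta',\eta')-C|\eta_{11}||\eta'|-C\eta_{11}^2-2\sum_{l>m}\frac{p_1-p_l}{\beta_l-\beta_1}\eta_{1l}^2 .
\]
The last sum is absorbed by the terms with $k=1$ in the preceding display. Now apply \eqref{alg} to $\eta'$. We have $\sum_{k>m}p_k\eta_{kk}=u_1-p_1\eta_{11}$ and $\frac32(u_1-p_1\eta_{11})^2\ge\frac54u_1^2-C\eta_{11}^2$. Therefore
\[
\frac{\cL'\varphi}{\Psi'}>\frac14u_1^2-C\big(\beta_1|\eta'|^2+|\eta_{11}||\eta'|+\eta_{11}^2\big).
\]

Put $w=\nabla_1\log\varphi$. Then $\eta_{11}=\beta_1(w+u_1)$ and $|\eta'|\le|\nabla_1B|+C|u_1|$. Passing to the logarithm produces an additional term of size at least $p_1w^2$, so
\[
\frac{\cL'\log\varphi}{\Psi'}>\frac{u_1^2}{4\beta_1}+\frac{w^2}{n^2}-C\Big(|\eta'|^2+(|w|+|u_1|)|\eta'|+\beta_1(w^2+u_1^2)\Big).
\]
After decreasing $\eps_0$, Young's inequality bounds the right side below by $-C_2|\nabla_1B|^2$, where $C_2$ depends only on $f$ and $C_0$. But $\cL'\log\varphi=L\,\cL'\Theta$. For $L=n^2C_2$ this contradicts Lemma \ref{lem:Theta}.

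It follows that
\[
\log\beta_1\ge Z\ge\min\Big\{\min_{M_0}Z,\ \log\eps_0-L\max_{M_0}\Theta\Big\}.
\]
Together with $\beta_n\le C_0$, this proves \eqref{pinch} with the stated dependence of the constant.
\end{proof}

\section{Pinching estimate for powers greater than one}\label{sec:large}

Let $K\le0$ and $\mu=n^{-\alpha}$, and take the origin inside $M_0$. We first normalize the flow. This step and Lemma \ref{lem:speed} are valid for all $\alpha>0$.

If $K=0$, then $\chi$ is the support function on $\Sn$. We recall the reflection argument of Chow and Gulliver \cite{CG}. Let $R_e$ be the reflection in $e^\perp$, and let $d=2\max_{M_0}\rho$. The function $\chi(R_ez,t)+d\langle z,e\rangle$ solves the same equation as $\chi$. It equals $\chi$ on $e^\perp$, and initially it dominates $\chi$ on the hemisphere $\langle z,e\rangle\ge0$. By the comparison principle it continues to do so. Hence
\begin{equation}\label{osc}
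\max\chi(\cdot,t)-\min\chi(\cdot,t)\le d .
\end{equation}
Fix $t_1<T$, and let $r(t)$ solve $r'=\mu r^\alpha$ with $r(t_1)=\max\chi(\cdot,t_1)$. Comparison with spheres gives $\min\chi\le r\le\max\chi$ on $[0,t_1]$. Put $\hat\chi=\chi/r$ and $\hat V=V/r^2$.

If $K=-1$, the radius of a spherical solution grows with speed $\mu\tanh^\alpha\rho$. Comparison gives $|\rho-\mu t|\le C$, and convexity gives $\sinh(\min\rho)\le\chi\le\sinh\rho$. Put $r=1$, $\hat\chi=e^{-\mu t}\chi$ and $\hat V=e^{-\mu t}\cosh\rho$.

In both cases $\hat\chi$ and $\hat V$ lie between positive constants independent of $t_1$. Set
\[
\hat\cL=r^{1-\alpha}\cL,\quad\hat\Psi=r^{-\alpha}\Psi,\quad\hat\lambda_i=\lambda_i/r,\quad\hat S_0=r^{1-\alpha}S_0,\quad\hat S_2=r^{-1-\alpha}S_2 .
\]
Equations \eqref{evPsi} and \eqref{evV} become
\begin{equation}\label{hat}
\begin{gathered}
\hat\cL\hat\Psi=\hat\Psi\big(\hat S_0+K\hat S_2+O(1)\big),\qquad\hat\cL\hat\chi=\hat S_0\hat\chi+O(1+\hat\Psi),\\
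\hat\cL\hat V=-b\hat S_2-\mu'\hat V+O(\hat\Psi).
\end{gathered}
\end{equation}
Here $(b,\mu')=(1,2\mu)$ if $K=0$, and $(b,\mu')=(\hat V,\mu)$ if $K=-1$.

The following speed bounds adapt those of \cite{Ger14,Sch1} to non-concave $f$.

\begin{lem}\label{lem:speed}
If $p_n\lambda_n\ge\delta P$ along the solution, then $C^{-1}\le\hat\Psi\le C$ on $[0,t_1]$, with $C$ independent of $t_1$.
\end{lem}
\begin{proof}
The hypothesis and \eqref{basic} give
\begin{equation}\label{S2}
\hat S_2\ge\alpha\delta\,\hat\Psi\hat\lambda_n\ge\alpha\delta n\,\hat\Psi^{1+1/\alpha}.
\end{equation}
Fix $\eps>0$ so small that $\phi=\hat\chi-\eps\hat V$ has a positive lower bound. At a maximum of $\hat\Psi/\phi$ with $t>0$, \eqref{hat} gives
\[
0\le-\eps\hat V\hat S_0+K\phi\hat S_2-\eps b\hat S_2+C(1+\hat\Psi).
\]
By \eqref{S2} this bounds $\hat\Psi$ from above. At a minimum of $\log\hat\Psi-L\hat V$ with $t>0$,
\[
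0\ge(Lb-1)\hat S_2+L\mu'\hat V-C-CL\hat\Psi .
\]
For large $L$ this bounds $\hat\Psi$ from below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{lem:gc}, in both cases $f_*$ vanishes on $\partial\Gamma_+$ and $p_n\lambda_n\ge\delta P$. It suffices to bound $\hat\lambda_n$. Indeed, Lemma \ref{lem:speed} then gives $f_*(\lambda/\lambda_n)\ge c>0$, which keeps $\lambda/\lambda_n$ away from $\partial\Gamma_+$.

Let a smooth function $\varphi$ touch $\lambda_n$ from above. Put $\eta=\nabla_nA$ and $\mathcal I=\{k:\lambda_k=\lambda_n\}$. We apply Lemma \ref{lem:bcd} to $-A$. It gives $\nabla_k\varphi=\eta_{kn}$, and this vanishes for $k\in\mathcal I\setminus\{n\}$. For $k\notin\mathcal I$, the coefficient of $\Psi'\eta_{kn}^2/\lambda_n$ in the resulting bound for $\cL\log\varphi$ is at most
\[
-2\frac{p_k-p_n}{\lambda_n-\lambda_k}-\frac{2p_n}{\lambda_n-\lambda_k}+\frac{p_k}{\lambda_n}\le0 .
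\]
These three terms come from \eqref{hess}, from Lemma \ref{lem:bcd}, and from the logarithm. The other off-diagonal terms are nonpositive. Thus
\begin{equation}\label{top}
\begin{split}
\cL\log\varphi\le{}&\frac{\Psi'}{\lambda_n}\Big(\sum_{k,l}\ddot f_*^{kl}\eta_{kk}\eta_{ll}+\frac{p_n}{\lambda_n}\eta_{nn}^2+(\alpha-1)\frac{(\nabla_nP)^2}P\Big)\\
&+(1+\alpha)\frac\Psi{\lambda_n}-S_0+KS_2-K(\alpha-1)\Psi\lambda_n .
\end{split}
\end{equation}
Put $\theta=p_n\lambda_n/P\ge\delta$ and $E=\Psi'(\nabla_nP)^2/(P\lambda_n)$. By \eqref{evPsi},
\begin{equation}\label{logPsi}
\cL\log\Psi\ge\alpha^2\theta E+S_0+KS_2 .
\end{equation}

\emph{Case} (a). By \eqref{gc}, the first line of \eqref{top} is at most $\alpha E$. Consider a maximum with $t>0$ of
\[
\log\hat\lambda_n-\frac1{\alpha\delta}\log\hat\Psi+L\hat V .
\]
The terms in $E$ from \eqref{top} and \eqref{logPsi} have nonpositive sum. Using \eqref{hat}, \eqref{S2} and Lemma \ref{lem:speed}, we find
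\[
0\le C(1+\hat S_2)+L(C-b\hat S_2).
\]
For large $L$ this bounds $\hat S_2$ at the maximum, and hence $\hat\lambda_n$ by \eqref{S2}.

\emph{Case} (b). Consider a maximum of $\log\hat\lambda_n-\frac12\log\hat\Psi$ with $t>0$. There $\eta_{nn}/\lambda_n=\frac\alpha2\nabla_nP/P$. By concavity of $f_*$, the gradient terms add up to at most
\[
\Big(\alpha-1+\frac{\alpha^2\theta}4-\frac{\alpha^2\theta}2\Big)E\le0 .
\]
What remains is $0\le C-\frac32\hat S_0$, so $\sum p_k\le C$. Put $\beta_n=\lambda_n/P$. Concavity and \eqref{delta} give
\[
1+\sum_kp_k\ge\sum_{k<n}p_k+p_n\beta_n\ge f_*(1,\dots,1,\beta_n)\ge\beta_n^\delta/n .
\]
This bounds $\hat\lambda_n$ at the maximum.

In both cases the remaining terms of the test function are bounded, so $\hat\lambda_n$ is bounded everywhere, independently of $t_1$.
\end{proof}

\section{Loss of pinching}\label{sec:fail}

We first show that a finite time singularity inside the projective chart is a loss of pinching.

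\begin{lem}\label{lem:cont}
If $T<\infty$ and $M_t$ stays in a compact subset of the chart, then $\kappa_n/\kappa_1$ is unbounded.
\end{lem}
\begin{proof}
Otherwise $S_0$ is comparable to $\Psi/P$ and $S_2$ to $\Psi P$. Measure $V$ from the centre of the chart, and choose $V_0>\sup V$ with $KV_0<1$. Following Tso \cite{Tso}, consider a maximum of $\Psi/(V_0-V)$ with $t>0$. By \eqref{evPsi} and \eqref{evV},
\[
0\le(V_0-V)S_0+(1+\alpha)\Psi\chi-(1-KV_0)S_2 .
\]
Thus $P^2\le C(1+P)$ at that point, and $P$ is bounded above. Then $\cL\Psi\ge-C\Psi$, so $P$ is also bounded below on $[0,T)$. This contradicts Lemma \ref{lem:reg}.
\end{proof}

In the chart we describe a convex body by a function $w$ on $\Sn$. This is either its support function, or its gauge function, for which $Y=z/w(z)$. Functions on $\Sn$ are extended to $\R^{n+1}$ with homogeneity one. The extension of $w$ is convex exactly when $\tau[w]=\bar\nabla^2w+w\bar g\ge0$, where $\bar g$ is the round metric. By \eqref{chart}, the flow takes the respective forms
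\begin{equation}\label{scalar}
\partial_tw=a\,f_*(\omega)^\alpha\qquad\text{and}\qquad\partial_tw=-a\,f(\omega)^{-\alpha}.
\end{equation}
Here $\omega=\omega[w]$ lists the eigenvalues of $\tau[w]$ with respect to a certain metric. This metric and the factor $a>0$ depend smoothly on $(z,w,\bar\nabla w)$. Both right sides are nondecreasing in each $\omega_i$.

\begin{lem}\label{lem:three}
Let $w_0$ be smooth with $\tau[w_0]\ge0$, and suppose that it describes a compact body in the chart. In the gauge case assume also that $w_0>0$ and $f(\omega[w_0])>0$. Let $\psi$ be the right side of \eqref{scalar} evaluated on $w_0$. Suppose that, for some nonzero vectors $z_\pm$ and $z_0=\frac12(z_++z_-)$,
\[
w_0(z_0)=\tfrac12\big(w_0(z_+)+w_0(z_-)\big),\qquad\psi(z_0)>\tfrac12\big(\psi(z_+)+\psi(z_-)\big).
\]
Then for small $\eps>0$, the strictly convex hypersurface described by $w_0+\eps$ on $\Sn$ satisfies the conclusion of Theorem \ref{thm2}.
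\end{lem}
\begin{proof}
The function $\psi$ is continuous. Given $\gamma>0$, choose a smooth $\psi_\gamma$ with $|\psi_\gamma-\psi|<\gamma$, and put
\[
w^\pm=w_0\pm2\eps+t(\psi_\gamma\pm2\gamma).
\]
We claim that $w^-<w<w^+$ on $\Sn$ for $t\le t_\gamma$, as long as the solution exists. Here $t_\gamma>0$ is independent of small $\eps$.

At a first contact with $w^+$, the two functions have the same $1$-jet and $0<\omega_i[w]\le\omega_i[w^+]$. By monotonicity and continuity, $\partial_tw<\psi+\gamma$ if $t$ and $\eps$ are small. This contradicts $\partial_tw\ge\psi_\gamma+2\gamma$. At a first contact with $w^-$ we have $\omega_i[w]\ge\max\{\omega_i[w^-],0\}$. So $\partial_tw>\psi-\gamma$, which contradicts $\partial_tw\le\psi_\gamma-2\gamma$. The claim follows.

After decreasing $t_\gamma$, the claim keeps $M_t$ in a compact subset of the chart. It also gives $|w-w_0-t\psi|\le(2\eps+3\gamma t)|z|$ on $\R^{n+1}$. Choose $\gamma$ small, and then $\eps$ small compared with $\gamma t_\gamma$. If $T>t_\gamma$, the function $w(\cdot,t_\gamma)$ would violate midpoint convexity at $z_-,z_0,z_+$. Hence $T\le t_\gamma$, and Lemma \ref{lem:cont} applies.
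\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) We use the support function. The function $g=f_*(0,\cdot)$ is positive and $g_*$ is not concave. By homogeneity, the set $\{g_*\ge1\}$ is not convex. So there are positive vectors $c^\pm\in\R^{n-1}$ with $g_*(c^\pm)=1$ and $g_*(c^0)<1$, where $c^0=\frac12(c^++c^-)$. Choose $d>0$ with
\begin{equation}\label{dsmall}
(1+d^2)^{(1+\alpha)/2}<g_*(c^0)^{-\alpha}.
\end{equation}
Let $c(x)$ be affine with $c(\pm d)=c^\pm$. Choose $d'>d$ such that $c$ has positive entries on $[-d',d']$.

On the hyperplane $z=(x,y,1)$, with $y\in\R^{n-1}$, put
\[
q=\sum_k\frac{y_k^2}{2c_k(x)},\qquad \ell=|z|-\ell_0,\qquad\text{where }\sqrt{1+d^2}<\ell_0<\sqrt{1+d'^2}.
\]
Both functions are convex on the ball $U=\{x^2+|y|^2\le d'^2\}$. For large $L$ we have $L\ell>q$ near $\partial U$. On the segment $\{|x|\le d,\ y=0\}$ we have $L\ell<0=q$. Take a regularized maximum of $q$ and $L\ell$ in $U$, and extend it homogeneously. Outside the cone over $U$, continue it by $L(|z|-\ell_0z_{n+1})$. The result is convex, and smooth away from the origin. Let $w_0$ be this function times a constant $\eps'>0$, so small that the body lies in $\{|Y|<\frac12\}$.

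Along the segment, $w_0$ and its gradient vanish. So $Y=0$ and $s=0$ there, and by \eqref{chart} the equation agrees with the Euclidean one at these points. The eigenvalues of $\tau[w_0]$ at $z/|z|$ are $0$ and $\eps'|z|/c_k(x)$. Therefore
\[
\psi(x,0,1)=(\eps')^\alpha(1+x^2)^{(1+\alpha)/2}g_*(c(x))^{-\alpha}.
\]
By \eqref{dsmall}, Lemma \ref{lem:three} applies with $z_\pm=(\pm d,0,1)$.

(ii) We use the gauge function. Take a small, smooth, convex hypersurface of revolution that encloses the origin and whose axis passes through the origin. Choose it with positive curvature at the poles, and containing the segment
\[
Y(x)=(x,R(x)e),\qquad R(x)=R_0+R_1x,\qquad |x|\le d,
\]
where $x$ is the axial coordinate and $e$ is a unit vector orthogonal to the axis. At each point at most one principal curvature vanishes. Since $f(0,1,\dots,1)>0$, we have $f>0$ everywhere on it.

Along the segment $w_0=1$, and $\mathbf n$ and $s$ are constant. By \eqref{chart}, the principal curvatures in $N$ are $0$ and, with multiplicity $n-1$, a constant multiple of $\sqrt{1+K|Y|^2}/R$. Differentiating $w(Y,t)=1$ gives $\psi(Y)=-J\Psi/s$. Hence $\psi(Y(x))$ is a negative constant times
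\[
j(x)=R(x)^\alpha\big(1+K|Y(x)|^2\big)^{(1-\alpha)/2}.
\]
If $\alpha>1$, take $R_1=1$. Then $j''(0)=\alpha(\alpha-1)R_0^{\alpha-2}+O(R_0^\alpha)$, which is positive for small $R_0$. If $K=1$ and $\alpha<1$, take $R_1=0$. Then $j=R_0^\alpha(1+R_0^2+x^2)^{(1-\alpha)/2}$, and again $j''(0)>0$. For small $d$, Lemma \ref{lem:three} applies with $z_\pm=Y(\pm d)$.
\end{proof}

\begin{exam}\label{exam}
Let $n\ge3$, $0<d\le1$ and $h=\sum x_i$. Consider the convex functions
\[
\phi_1=\sum_{i<j}\sqrt{(x_i-x_j)^2+d^2h^2},\qquad\phi_2=\Big(\sum_{i<j}(x_i-x_j)^2+d^2h^2\Big)^{1/2}.
\]
Their gradients are bounded independently of $d$. Fix a small $\eps=\eps(n)>0$, and let $f_*$ be the normalized multiple of $h-\eps\phi_1$ or of $h-\eps\phi_2$. Then Assumption \ref{ass} and (BR) hold, and $f_*>0$ on $\partial\Gamma_+\setminus\{0\}$.

The second derivative of $\phi_1$ at $(0,1,\dots,1)$ in the direction $e_2-e_3$ tends to infinity as $d\to0$. So for small $d$, (BC) fails in the first case. Thus inverse concavity alone does not give pinching.

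The Hessian of $\phi_2$ on $\partial\Gamma_+\cap\{h=1\}$ is bounded independently of $d$. So in the second case (BC) holds, by the criterion preceding \eqref{ic}. At $(1,\dots,1)$ this Hessian is unbounded as $d\to0$, so $f$ is not concave for small $d$. Theorem \ref{thm1} therefore applies to a speed which is not concave and whose dual does not vanish on $\partial\Gamma_+$.
\end{exam}

\section{Proof of Corollaries \ref{cor1} and \ref{cor2}}

\begin{proof}[Proof of Corollary \ref{cor1}]
The functions $E_k^{1/k}$ and the power means of positive order are geometrically convex, because the logarithm of a sum of exponentials is convex. If $f$ is convex, then $f(e^y)$ is convex. So $\log f(e^y)$ has convex sublevel sets. It increases by $t$ when $t$ is added to every $y_i$, and it is therefore convex. Geometric means preserve geometric convexity.

Thus $f$ in the corollary is geometrically convex, and Theorem \ref{thm1} applies in the range \eqref{range}. If $\sigma<1$, then $f(\eps,1,\dots,1)=O(\eps^{(1-\sigma)/n})$, and Theorem \ref{thm3}(a) applies. If $\sigma=1$, then $f(0,1,\dots,1)>0$; for convex factors this follows from $f\ge\sum\kappa_i$. So Theorem \ref{thm2}(ii) applies.
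\end{proof}

Now let $M_t$ satisfy \eqref{pinch}, with $K\le0$. Then $p_n\lambda_n/P$ has a positive lower bound. By Lemma \ref{lem:speed}, all the $\hat\lambda_i$ lie between positive constants.

\subsection{The flow in Euclidean space}
The radii $\lambda_i$ are comparable to $\max\chi$. If $\max\chi$ were bounded, then $T$ would be finite by comparison with an inner sphere, contradicting Lemma \ref{lem:reg}. So $\max\chi\to\infty$, and \eqref{osc} gives $\chi/\max\chi\to1$ uniformly. For $t_1$ close to $T$, rescale the flow parabolically so that $\max\chi(\cdot,t_1)=1$. The curvatures then have uniform two-sided bounds on a preceding time interval of fixed length. Lemma \ref{lem:reg} bounds all their derivatives, and interpolation gives smooth convergence. This proves Corollary \ref{cor2}(i).

\subsection{The flow in hyperbolic space}
Here the principal curvatures lie in a compact subset of $\Gamma_+$, and $T=\infty$ by Lemma \ref{lem:reg}. For concave $f$ vanishing on $\partial\Gamma_+$, these two facts are proved for all $\alpha>0$, with no oscillation hypothesis, in \cite[Theorem 1.2(1) and Propositions 3.10, 3.11]{Sch1}. The remaining argument covers both cases.

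Write $M_t$ as the graph of $\rho$ over $\Sn$, with connection $\bar\nabla$ on $\Sn$. By \S\ref{sec:large}, the functions $w=\rho-\mu t$ and
\[
v=\sinh\rho/\chi=\big(1+|\bar\nabla\rho|^2/\sinh^2\rho\big)^{1/2}
\]
are bounded. The induced metric $g$ is comparable to $e^{2\mu t}\bar g$. We have $\partial_t\rho=v\Psi$ and
\[
\cW=v^{-1}\Big(\coth\rho\,I-g^{-1}\big(\bar\nabla^2\rho-\coth\rho\,d\rho\otimes d\rho\big)\Big).
\]
Apply the mean value theorem to $F^{-\alpha}$ between $\cW$ and $v^{-1}\coth\rho\,I$. It gives
\[
\partial_t\rho=\mu v^{1+\alpha}\tanh^\alpha\rho+e^{-2\mu t}a^{ij}\big(\bar\nabla_i\bar\nabla_j\rho-\coth\rho\,\rho_i\rho_j\big),
\]
where $a^{ij}$ is bounded and uniformly positive with respect to $\bar g$. In the time variable $\tau=-e^{-2\mu t}/(2\mu)$, which increases to $0$, this implies
\[
|\partial_\tau w-a^{ij}\bar\nabla_i\bar\nabla_jw|\le C(1+|\bar\nabla w|^2).
\]
Bounded solutions of such an inequality satisfy an interior H\"older estimate. This is the Krylov--Safonov theorem with quadratic gradient growth \cite{Lie}. Hence $\|w(\cdot,t)\|_{C^\gamma(\Sn)}\le C$ for all $t\ge1$ and some $\gamma>0$.

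An intrinsic unit ball of $M_t$ projects to a subset of $\Sn$ of diameter $O(e^{-\mu t})$. So the oscillation of $\rho$ on such a ball is $O(e^{-\gamma\mu t})$. With respect to the induced metric,
\begin{equation}\label{hessrho}
\operatorname{Hess}\rho=\coth\rho\,(g-d\rho\otimes d\rho)-v^{-1}h,\qquad v^{-2}=1-|d\rho|_g^2 .
\end{equation}
By Lemma \ref{lem:reg}, the higher intrinsic derivatives of $\rho$ are uniformly bounded. Interpolation shows that $|d\rho|_g$ and $|\operatorname{Hess}\rho|_g$ decay exponentially. Then \eqref{hessrho} gives $|\kappa_i-1|\le Ce^{-ct}$, which completes the proof of Corollary \ref{cor2}.\qed

\begin{thebibliography}{99}
\bibitem{And} B. Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. \textbf{608} (2007), 17--33.
\bibitem{AMZ} B. Andrews, J. McCoy and Y. Zheng, \emph{Contracting convex hypersurfaces by curvature}, Calc. Var. Partial Differential Equations \textbf{47} (2013), 611--665; arXiv:1104.0756.
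\bibitem{AW} B. Andrews and Y. Wei, \emph{Quermassintegral preserving curvature flow in hyperbolic space}, arXiv:1708.09583.
\bibitem{BG} B. Bian and P. Guan, \emph{A microscopic convexity principle for nonlinear partial differential equations}, Invent. Math. \textbf{177} (2009), 307--335.
\bibitem{BCD} S. Brendle, K. Choi and P. Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. \textbf{219} (2017), 1--16.
\bibitem{CS} E. Cabezas-Rivas and C. Sinestrari, \emph{Volume-preserving flow by powers of the $m$th mean curvature}, Calc. Var. Partial Differential Equations \textbf{38} (2010), 441--469.
\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc., 1995.
\bibitem{CG} B. Chow and R. Gulliver, \emph{Aleksandrov reflection and nonlinear evolution equations, I}, Calc. Var. Partial Differential Equations \textbf{4} (1996), 249--264.
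\bibitem{Ger06} C. Gerhardt, \emph{Curvature problems}, International Press, 2006.
\bibitem{Ger14} C. Gerhardt, \emph{Non-scale-invariant inverse curvature flows in Euclidean space}, Calc. Var. Partial Differential Equations \textbf{49} (2014), 471--489.
\bibitem{Ger15} C. Gerhardt, \emph{Curvature flows in the sphere}, J. Differential Geom. \textbf{100} (2015), 301--347.
\bibitem{KS} H. Kr\"oner and J. Scheuer, \emph{Expansion of pinched hypersurfaces of the Euclidean and hyperbolic space by high powers of curvature}, arXiv:1703.07087.
\bibitem{LWW} H. Li, X. Wang and Y. Wei, \emph{Surfaces expanding by non-concave curvature functions}, arXiv:1609.00570.
\bibitem{Lie} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.
\bibitem{LWZZ} T. Luo, Y. Wei, R. Zhang and R. Zhou, \emph{Entropy and round-point convergence for the $\sigma_k$-curvature flow}, arXiv:2611.03249.
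\bibitem{Sch1} J. Scheuer, \emph{Non-scale-invariant inverse curvature flows in hyperbolic space}, Calc. Var. Partial Differential Equations \textbf{53} (2015), 91--123.
\bibitem{Sch2} J. Scheuer, \emph{Gradient estimates for inverse curvature flows in hyperbolic space}, Geom. Flows \textbf{1} (2015), 11--16.
\bibitem{Tso} K. Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker curvature}, Comm. Pure Appl. Math. \textbf{38} (1985), 867--882.
\bibitem{Urb} J. Urbas, \emph{An expansion of convex hypersurfaces}, J. Differential Geom. \textbf{33} (1991), 91--125.
\bibitem{Wei} Y. Wei, \emph{New pinching estimates for inverse curvature flows in space forms}, arXiv:1709.02546.
\end{thebibliography}
\end{document}
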